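\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[The ES-BGK model in a slab at arbitrary Knudsen number]{Stationary solutions for the ellipsoidal BGK model in a slab at arbitrary Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary ellipsoidal BGK model in a slab has a mild solution for every Knudsen number, every relaxation parameter $-1/2\le\nu<1$, and all inflow data of finite mass and energy. For large Knudsen number there is no other solution with bounded mass and energy densities. If the incoming energy flux is finite, we also bound the density independently of the Knudsen number.
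\end{abstract}
\maketitle

\section{Introduction}
We study the stationary ellipsoidal BGK (ES-BGK) equation
\begin{equation}\label{ES}
v_1\frac{\partial f}{\partial x}=\frac{\rho^{\alpha}}{\tau}\big(\M_\nu(f)-f\big),\qquad x\in[0,1],\quad v\in\R^3,
\end{equation}
with prescribed inflow:
\begin{equation}\label{BC}
f(0,v)=f_L(v)\quad(v_1>0),\qquad f(1,v)=f_R(v)\quad(v_1<0).
\end{equation}
Here $\tau=\kappa(1-\nu)$, where $\kappa>0$ is the Knudsen number and $-1/2\le\nu<1$. The exponent $\alpha\geq0$ is fixed. The case of main interest is $\alpha=1$, while $\alpha=0$ gives a constant collision frequency. The macroscopic fields of $f$ are
\[
\rho=\int f\,dv,\quad \rho U=\int vf\,dv,\quad \rho\Theta=\int (v-U)\otimes(v-U)f\,dv,\quad T=\tfrac13\operatorname{tr}\Theta,
\]
and, with the temperature tensor $\T_\nu=(1-\nu)T\,Id+\nu\Theta$,
\[
\M_\nu(f)=\frac{\rho}{\sqrt{\det(2\pi\T_\nu)}}\exp\Big(-\frac12(v-U)^\top\T_\nu^{-1}(v-U)\Big).
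\]
The difference $\M_\nu(f)-f$ has zero integral against $1$, $v$ and $|v|^2$.

For $\nu=0$ this is the model of Bhatnagar, Gross and Krook \cite{BGK}. Holway \cite{H} added the parameter $\nu$ in order to adjust the Prandtl number $1/(1-\nu)$. The value $2/3$ of a monatomic gas corresponds to the endpoint $\nu=-1/2$. The $H$-theorem is due to Andries, Le Tallec, Perlat and Perthame \cite{ALPP}.

Three earlier works are closest to ours. Ukai \cite{U} proved existence for large data when $\nu=0$, by a Schauder argument on the macroscopic fields. Bang and Yun \cite{BY} treated $\alpha=1$ and $-1/2<\nu<1$ by contraction. They assume that $\tau$ is large, that $f_L$ and $f_R$ are both nonzero and carry no tangential momentum, and that the data still have finite mass and energy after division by $|v_1|$. The last condition excludes Maxwellians, and they ask whether it is needed. Brull and Yun \cite{BrY} treated $\alpha=0$ without this condition, allowed mixed boundary conditions, and reached $\nu=-1/2$. For the inflow problem they still require large $\tau$ and no tangential flow, and at $\nu=-1/2$ the two incoming mass fluxes must be nearly equal. In both papers uniqueness is stated among solutions obeying prescribed bounds.

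We remove all these restrictions from the existence theory of \eqref{ES}--\eqref{BC}, in particular the largeness of $\tau$. The difficulty is to rule out a cold, dense layer in the interior. For $\alpha>0$ such a layer could make the slab arbitrarily many mean free paths thick, and the lower bounds inherited from the boundary would then be lost. We first show, by an entropy estimate for the particles that have collided at least once, that a very dense layer is everywhere close to local equilibrium. We then prove a minimum principle for the temperature in such a layer. Together these bound all solutions a priori, and degree theory gives existence.

Some of the tools come from related work. Arkeryd and Nouri \cite{AN1,AN2,AN3} studied the Boltzmann equation in a slab. The use of entropy production together with a lower bound on $f$ to prevent concentration is found there, as is the classical change of the space variable that we use. The identities behind our minimum principle are perturbations of those which give the exact heat flow solutions of the BGK model; see \cite{KDSB}. For steady BGK states with diffuse reflection we refer to \cite{EM}, and for the time dependent BGK equation in a slab with $\alpha=1$ and large data to \cite{CS}.

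\subsection{Notations}
\begin{itemize}
\item $f_{LR}=f_L1_{v_1>0}+f_R1_{v_1<0}$, and $\|\varphi\|=\int|\varphi|(1+|v|^2)dv$ is the norm of $L^1_2$.
\item Integrals written without a differential are taken in the velocity.
\item We split $v=(v_1,w)$ and $U=(U_1,V)$ with $w,V\in\R^2$. For $u\in\R^2$ we put $\bar u=(0,u)\in\R^3$.
\item $M=\M_\nu(f)$, $\T=\T_\nu$, and $\gamma(z)=(2\pi)^{-3/2}e^{-|z|^2/2}$.
\item Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\nu$, $\alpha$ and $f_{LR}$.
\end{itemize}

Section 2 states the theorem. Section 3 sets up the fixed point problem and collects elementary lemmas. Section 4 contains the entropy estimate and Section 5 the minimum principle. The proof is completed in Section 6.

\section{Main result}
\begin{definition}
A function $f\geq0$ with $\sup_x\|f(x)\|<\infty$ is a mild solution of \eqref{ES}--\eqref{BC} if, with $Y(x)=\tau^{-1}\int_0^x\rho^\alpha dx'$,
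\begin{equation}\label{mild}
\begin{aligned}
f(x,v)&=e^{-\frac{Y(x)}{|v_1|}}f_L+\int_0^x\frac{\rho^\alpha(x')}{\tau|v_1|}e^{-\frac{Y(x)-Y(x')}{|v_1|}}M(x',v)\,dx'&&(v_1>0),\\
f(x,v)&=e^{-\frac{Y(1)-Y(x)}{|v_1|}}f_R+\int_x^1\frac{\rho^\alpha(x')}{\tau|v_1|}e^{-\frac{Y(x')-Y(x)}{|v_1|}}M(x',v)\,dx'&&(v_1<0).
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{Main}
Let $-1/2\le\nu<1$ and $\alpha\geq0$. Let $f_{LR}\geq0$ satisfy $0<\|f_{LR}\|<\infty$.
\begin{enumerate}
\item For every $\tau>0$ there is a mild solution. For every $\tau_0>0$ there is $C_0$ such that all mild solutions with $\tau\geq\tau_0$ satisfy
\[
C_0^{-1}\le\rho\le C_0,\qquad|U|\le C_0,\qquad C_0^{-1}Id\le\T_\nu\le C_0\,Id.
\]
\item There is $K>0$ such that the mild solution is unique for $\tau>K$.
\item If $\int|v_1||v|^2f_{LR}<\infty$, then there is $C$, independent of $\tau\in(0,\infty)$, such that all mild solutions satisfy
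\[
\sup_x\int|v_1|f\,dv+\int_0^1\rho^{1+\alpha}dx\le C.
\]
If in addition $\nu>-1/2$, then also $\sup_x\rho\le C$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Maxwellian data with arbitrary densities, temperatures and drifts are allowed, and one of $f_L$, $f_R$ may vanish. The data need not be bounded or have finite entropy.

\noindent(2) Under the hypotheses of \cite[Theorem 2.2]{BY} and for large $\tau$, part (2) shows that the solution constructed there is the only mild solution. It also shows that the non-concentration condition of \cite{BY} is not needed.

\noindent(3) We do not claim uniqueness for small $\tau$, and we do not treat the reflecting boundary conditions of \cite{BrY}.
\end{remark}

\section{Fixed point set-up}
For $\varphi\in L^1_2$ let $\m[\varphi]=\int(1,v)\otimes(1,v)\varphi$. If $\varphi\geq0$ is nonzero, this $4\times4$ matrix is positive definite, because planes are null sets. Conversely, a positive definite matrix $\m$ determines fields $\rho>0$, $U$, $\Theta>0$ smoothly. By the next lemma it therefore determines a Gaussian $\M_\nu[\m]$. Put
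\[
\K_N=\{\m=\m^\top:\ N^{-1}Id\le\m\le N\,Id\}.
\]
For $\sigma\geq0$ and continuous $\m:[0,1]\to\K_N$, let $\Phi_\sigma(\m)$ be the right side of \eqref{mild}, with $1/\tau$ replaced by $\sigma$ and with $\rho$, $M$ computed from $\m$. We look for fixed points of
\[
\Psi_\sigma(\m)=\m[\Phi_\sigma(\m)].
\]

The first part of the following lemma quantifies the inequality $\det\T\geq\det\Theta$ of \cite{ALPP}. The second is a version of estimates in \cite{BY}.

\begin{lemma}\label{gauss}
If $\Theta$ has eigenvalues $\theta_1,\theta_2,\theta_3>0$, then $\T>0$ and
\begin{equation}\label{det}
\ln\frac{\det\T}{\det\Theta}\geq\frac{2(1-\nu)}3\sum_{j<k}\ln\frac{\theta_j+\theta_k}{2\sqrt{\theta_j\theta_k}}\geq0.
\end{equation}
For $\m,\tilde\m\in\K_N$,
\[
\M_\nu[\m]\le C_Ne^{-c_N|v|^2},\qquad|\M_\nu[\m]-\M_\nu[\tilde\m]|\le C_N|\m-\tilde\m|e^{-c_N|v|^2}.
\]
\end{lemma}
\begin{proof}
In any orthonormal basis, for $\{i,j,k\}=\{1,2,3\}$,
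\begin{equation}\label{diag}
\T_{ii}=\frac{1+2\nu}3\,\Theta_{ii}+\frac{2(1-\nu)}3\cdot\frac{\Theta_{jj}+\Theta_{kk}}2.
\end{equation}
This is a convex combination. Taking an eigenbasis and using the concavity of the logarithm, we get \eqref{det}. On the compact convex set $\K_N$ the fields are smooth and $\T$ is uniformly positive. Hence $\M_\nu[\m]$ and its gradient in $\m$ are bounded by $C_Ne^{-c_N|v|^2}$.
\end{proof}

From here to the end of Section 5, $f$ is an arbitrary mild solution and $\ell=Y(1)$. By \eqref{mild},
\begin{equation}\label{lower}
f\geq e^{-\ell/|v_1|}f_{LR}.
\end{equation}
So $\m[f]$ takes values in some $\K_N$, where $N$ may for now depend on $f$. Thus $M$ is bounded by a Gaussian independent of $x$, and $f$ is bounded by $f_{LR}$ plus this Gaussian. In particular $f$ is continuous with values in $L^1_2$. We use these qualitative facts only to justify the computations below.

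Take $y=Y(x)$ as the space variable, keeping the same letters for all functions. Then
\begin{equation}\label{eqy}
v_1\partial_yf=M-f\quad\text{on }[0,\ell],\qquad\int_0^\ell\rho^{-\alpha}dy=\frac1\tau.
\end{equation}
For $[a,b]\subset[0,\ell]$ put $f_{\rm in}=f(a)1_{v_1>0}+f(b)1_{v_1<0}$. On $[a,b]$ we have $f=h+g$, where for $v_1>0$
\begin{equation}\label{split}
h=e^{-\frac{y-a}{|v_1|}}f_{\rm in},\qquad g=\int_a^y\frac1{|v_1|}e^{-\frac{|y-y'|}{|v_1|}}M(y',v)\,dy',
\end{equation}
and symmetrically for $v_1<0$. We call $h$ the \emph{free part} and $g$ the \emph{scattered part} on $[a,b]$. Define
\[
J=\int v_1f,\qquad P=\int v_1^2f,\qquad j(y)=\int|v_1|f.
\]

\begin{lemma}\label{cons}
$J$ and $P$ are constant, $|j'|\le2\rho$, and
\[
j(0)+j(\ell)=2\int|v_1|f_{LR},\qquad P\geq\frac12\int v_1^2f_{LR}>0.
\]
\end{lemma}
\begin{proof}
Integrate \eqref{eqy} against $1$, $v_1$ and $\operatorname{sgn}v_1$. The identity $J(0)=J(\ell)$ says that the total outgoing mass flux equals the incoming one. The bound on $P$ follows from $2P=P(0)+P(\ell)$.
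\end{proof}

We measure the distance from local equilibrium by the continuous function
\[
d(y)=\|\hat f(y)-\gamma\|,\qquad\hat f(y,z)=\rho^{-1}T^{3/2}f(y,U+\sqrt Tz).
\]
Note that $|\Theta/T-Id|\le d$ in operator norm. The equation $v_1\partial_yf=M-f$ and the quantity $d$ are invariant under the reflection $(y,v_1)\mapsto(-y,-v_1)$ and under
\begin{equation}\label{scale}
f\mapsto\mu f(y_0+ry,\ \bar u+rv),\qquad\mu,r>0,\quad u\in\R^2.
\end{equation}
This map multiplies $j$, $J$ and $\int\rho\,dy$ by the same factor $\mu r^{-4}$, and $P$ by $\mu r^{-5}$. The next lemma applies to the rescaled solutions as well.

\begin{lemma}\label{boot}
Suppose that $b-a$, $P$, $\|f_{\rm in}\|$ and $\int_a^b\rho\,dy$ are at most $\Lambda$, and that
\[
\int|w-u|^2f(y)\geq\Lambda^{-1}(1+|u|^2)\qquad\text{for all }y\in[a,b],\ u\in\R^2.
\]
Then $\|f(y)\|\le C$ and $\|g(y)\|\le C\sqrt{b-a}$ on $[a,b]$, with $C$ depending only on $\Lambda$ and $\nu$.
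\end{lemma}
\begin{proof}
Let $E=\|f(y)\|$, $N=3+\sup_{[a,b]}E$ and $B=\int|w-V|^2f$. The hypothesis gives $\rho\geq1/\Lambda$ (let $|u|\to\infty$) and $B\geq(1+|V|^2)/\Lambda$. By \eqref{diag}, $\rho\T_{11}\geq(1-\nu)B/3$. Hence
\begin{equation}\label{ET}
E=\rho(1+|V|^2)+P+B\le C\rho B\le C\rho^2\T_{11},\qquad\T_{11}\le3T\le\Lambda N.
\end{equation}
Since $|v-U|^2\le3T(v-U)^\top\T^{-1}(v-U)$, the function $(1+|v|^2)M$ is at most $CE$ times the normal density with mean $U$ and covariance $2\T$. So $\varphi(v_1)=\int(1+|v|^2)M\,dw$ satisfies $\varphi\le CE/\sqrt{\T_{11}}$, and $\int\varphi\,dv_1=E$. We split at $|v_1|=\sqrt{\T_{11}}$ and use
\begin{equation}\label{ker}
\int_0^r\frac1te^{-z/t}dt=\int_{z/r}^\infty\frac{e^{-t}}t\,dt\le1+\ln_+\frac rz
\end{equation}
together with \eqref{ET}. This gives
\[
\int\frac{e^{-z/|v_1|}}{|v_1|}\varphi\,dv_1\le\frac{CE}{\sqrt{\T_{11}}}\Big(1+\ln_+\frac{\sqrt{\T_{11}}}z\Big)\le C\rho\sqrt N\Big(\ln N+\ln_+\frac1{Nz}\Big).
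\]
Therefore
\begin{equation}\label{gb}
\|g(y)\|\le C\sqrt N\int_a^b\rho(y')\Big(\ln N+\ln_+\frac1{N|y-y'|}\Big)dy'.
\end{equation}
As $\rho\le N$, the integral is at most $\Lambda\ln N+2$. Since $\|h\|\le\Lambda$, we get $N\le C\sqrt N\ln N$, so $N\le C$. Inserting $\rho\le N\le C$ in \eqref{gb} gives the bound on $g$.
\end{proof}

\section{Dense regions are mostly near equilibrium}
Put
\[
\mathcal E=\int\min\{|v_1|,\ell\}|v|^2f_{LR},\qquad A=\ln(3+\mathcal E).
\]
Then $1\le A\le C\ln(3+\ell)$, and $A\le C$ if the incoming energy flux is finite. This section proves the following estimate.

\begin{proposition}\label{bad}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta$, $\nu$ and $f_{LR}$, such that
\[
\int_{\{d>\eta\}}\rho\,dy\le C_\eta A.
\]
\end{proposition}

Let $f=h+g$ be the decomposition \eqref{split} on $[0,\ell]$, and write $H(\varphi)=\int\varphi\ln\varphi$. The entropy of $f$ may be infinite, but that of $g$ is finite, because $g$ is bounded by a Gaussian.

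\begin{lemma}\label{flux}
We have $P\le C(1+\mathcal E)$ and $\int_0^\ell\big(H(g)-H(M)\big)dy\le CA$.
\end{lemma}
\begin{proof}
The function $g$ has zero inflow, and $v_1\partial_yg=M-g=(M-f)+h$. Let $g_{\rm out}=g(\ell)1_{v_1>0}+g(0)1_{v_1<0}$. For $\psi=1$ and $\psi=|v|^2$,
\begin{equation}\label{out}
\int|v_1|\psi g_{\rm out}=\int_0^\ell\!\!\int\psi h\,dv\,dy\le\int\min\{|v_1|,\ell\}\psi f_{LR}.
\end{equation}
Evaluating $P$ at $y=0$ gives the first claim.

Let $\phi(t)=t\ln t$. For $0<y<\ell$ we have $g>0$, and by convexity
\[
v_1\partial_y\phi(g)=\phi'(g)(M-g)\le\phi(M)-\phi(g).
\]
Thus $\int_0^\ell(H(g)-H(M))dy\le-\int|v_1|\phi(g_{\rm out})$. The second claim follows from \eqref{out} and the elementary inequalities
\[
-\phi(t)\le3t\ln(1+|v|^2)+(1+|v|^2)^{-3},\qquad\ln(1+|v|^2)\le A+\frac{1+|v|^2}{3+\mathcal E}.\qedhere
\]
\end{proof}

For a nonzero $\varphi\geq0$, let $\rho_\varphi$, $U_\varphi$ be its density and bulk velocity, and put $\Sigma_\varphi=\int(v-U_\varphi)^{\otimes2}\varphi$. Since $k^\top\Sigma_\varphi k=\min_t\int(k\cdot v-t)^2\varphi$, the matrix $\Sigma_\varphi$ increases with $\varphi$, and
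\begin{equation}\label{super}
\rho\Theta=\Sigma_f\geq\Sigma_g+\rho_g(U_g-U)^{\otimes2}+\Sigma_h.
\end{equation}
Let $G$ be the Gaussian with $\m[G]=\m[g]$. Put $n=\rho_h$ and
\[
D=\int g\ln\frac gG+\frac{\rho_g}2\ln\frac{\det\Sigma_f}{\det\Sigma_g}+\frac{\rho_g}2\ln\frac{\det\T}{\det\Theta}.
\]
All three terms are nonnegative, by Jensen's inequality, \eqref{super} and \eqref{det}.

\begin{lemma}\label{diss}
We have $\int_0^\ell(D+n)dy\le CA$.
\end{lemma}
\begin{proof}
Let $\lambda(y)>0$ be the least eigenvalue of $\Sigma_h$. The least eigenvalue of $\Sigma_f$ lies between $\lambda$ and $\rho\Theta_{11}\le P$. Since $\Sigma_g\le\Sigma_f-\lambda Id$ and $-\ln(1-t)\geq t$, we obtain
\begin{equation}\label{heat}
D\geq\frac{\rho_g\lambda}{2P},\qquad\det(\rho\T)\geq\det\Sigma_f\geq\lambda^3.
\end{equation}
A Gaussian $\varphi$ has $H(\varphi)=\frac52\rho_\varphi\ln\rho_\varphi-\frac12\rho_\varphi\ln\det(2\pi e\Sigma_\varphi)$, and $\int g\ln G=H(G)$. Hence
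\begin{align*}
H(g)-H(M)&=D+\frac n2\ln\det(2\pi e\rho\T)-\frac52(\rho\ln\rho-\rho_g\ln\rho_g)\\
&\geq D+\frac32n\ln\lambda-\frac52n(1+\ln\rho).
\end{align*}
Let $B=10\|f_{LR}\|P/\lambda$, so that $n\le\|f_{LR}\|\le B$. By \eqref{heat},
\[
n\ln\rho\le n\ln B+\frac{n(n+\rho_g)}B\le n(1+\ln B)+\frac D5.
\]
Since $\ln P\le CA$ by Lemma \ref{flux}, it follows that
\begin{equation}\label{Dpt}
\tfrac12D\le H(g)-H(M)+Cn\big(A+\ln_+\lambda^{-1}\big).
\end{equation}

We have $\int_0^\ell n\,dy\le\int|v_1|f_{LR}$. Write $n=n_L+n_R$ according to the sign of $v_1$. If $f_L=0$, then $n_L=0$. Otherwise choose $r>0$ with $f_L1_{v_1>r}\neq0$. From $h\geq e^{-y/r}f_L1_{v_1>r}$ we get $\lambda\geq ce^{-y/r}$, so
\[
\int_0^\ell n_L\ln_+\lambda^{-1}dy\le C\int_0^\infty\!\!\int_{v_1>0}(1+y)e^{-y/v_1}f_L\,dv\,dy=C\int_{v_1>0}(v_1+v_1^2)f_L\le C.
\]
The same argument applies to $n_R$, with $\ell-y$ in place of $y$. Integrate \eqref{Dpt} and use Lemma \ref{flux}.
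\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
By Lemma \ref{diss}, it suffices to find $\delta=\delta(\eta,\nu)>0$ such that $D+n\le\delta\rho$ implies $d\le\eta$. This is a statement about nonnegative functions $f=g+h$ of $v$ alone. Both $(D+n)/\rho$ and $d$ are unchanged when we normalize to $\rho=T=1$, $U=0$.

Consider a normalized sequence with $D+n\to0$. Then $\rho_g\to1$. By \eqref{det} and $\operatorname{tr}\Theta=3$, we have $\Sigma_f=\Theta\to Id$. Since $\Sigma_g\le\Sigma_f$ and the ratio of their determinants tends to one, $\Sigma_g\to Id$. Then $U_g\to0$ by \eqref{super}, so $G\to\gamma$ in $L^1$. The Csisz\'ar--Kullback--Pinsker inequality $\|g-G\|_{L^1}^2\le2\rho_g\int g\ln(g/G)$ now gives $f\to\gamma$ in $L^1$. Finally $\|f\|=\|\gamma\|=4$, so $d=2\|(\gamma-f)_+\|\to0$ by dominated convergence. Hence $\delta$ exists.
\end{proof}

\section{The gas cannot condense}
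The aim of this section is the following bound, which grows at most logarithmically with $\ell$.

\begin{proposition}\label{jbound}
We have $\sup j\le CA$. Moreover $\int_I\rho\,dy\le C(A^2|I|+A)$ for every interval $I\subset[0,\ell]$.
\end{proposition}

The proof rests on two lemmas. In them, and in \eqref{prop} below, constants depend only on $\nu$. Fix $\eta_0=\frac14\min_{|z|\le4}\gamma(z)<\frac1{10}$, and let $Q_\pm=\{1\le\pm v_1\le2,\ |w|\le1\}$ and $Q=Q_+\cup Q_-$.

Suppose that $d\le\eta_0$ and $|U_1|\le\sqrt T$ at a point $y_0$. By \eqref{scale} we may arrange that $y_0=0$ and $\rho=T=1$, $V=0$ there. On $Q$ we then have $\gamma(v-U(0))\geq4\eta_0$ and $|w-u|^2\le2(1+|u|^2)$. Also $\int_{Q_\pm}|w-u|^2dv\geq1+|u|^2$. Hence $\int_{Q_\pm}|w-u|^2f(0)\geq2\eta_0(1+|u|^2)$. If $y$ lies in the rescaled slab and $|y|\le1$, then $f(y)\geq e^{-1}f(0)$ on $Q_+$ or on $Q_-$. For such $y$, therefore,
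\begin{equation}\label{prop}
\int_Q|w-u|^2f(y)\geq c(1+|u|^2)\quad\text{for all }u\in\R^2,\qquad\int_Qf(y)\geq c.
\end{equation}

\begin{lemma}\label{improve}
For every $\eta\in(0,\eta_0)$ there are $\eta'\in(0,\eta_0)$ and $\delta>0$, depending only on $\eta$ and $\nu$, with the following property. If
\[
d(y_0)\le\eta_0\qquad\text{and}\qquad j(0)+j(\ell)+\int_{\{d>\eta'\}}\rho\,dy\le\delta j(y_0),
\]
then $d(y_0)\le\eta$.
\end{lemma}
\begin{proof}
At $y_0$ we have $\rho|U_1|=|J|\le j(0)\le\delta\rho(|U_1|+\sqrt{3T})$. So $|U_1|\le\sqrt T$ if $\delta\le1/3$. Normalize as above. Then $P\le4$, and $j\le2$ at the origin. By \eqref{prop}, $j\geq c$ and $\rho\geq c$ at all points of the slab in $[-1,1]$. At the ends of the slab $j\le2\delta$, so for small $\delta$ the slab contains $[-1,1]$. The set $\{d>\eta'\}\cap[-1,1]$ has measure at most $C\delta$. Hence there are $a<0<b$ with
\[
b-a\le C\delta,\qquad d(a)\le\eta',\qquad d(b)\le\eta'.
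\]

Consider any $y\in[-1,1]$ with $d(y)\le\eta'$. At this point $\rho T\le2\rho\Theta_{11}\le8$ and $\rho U_1^2\le4$, while \eqref{prop} gives $\rho\geq c$ and $\rho T\geq c(1+|V|^2)$. So $T$, $V$ and $t=U_1/\sqrt T$ are bounded. By \eqref{prop} again,
\[
c\le\int_{|v_1|\geq1}v_1^2f=\rho T\int_{T(z_1+t)^2\geq1}(z_1+t)^2\hat f\,dz\le C(\eta'+T).
\]
For small $\eta'$ we get $T\geq c$, and then $\rho\le C$. Thus $(\rho,U,T)(y)$ lies in a fixed compact subset of $(0,\infty)\times\R^3\times(0,\infty)$, and the local Maxwellian satisfies
\begin{equation}\label{near}
\|f(y)-\M_0(f)(y)\|\le C\eta',\qquad\M_0(f)(y)\le Ce^{-c|v|^2}.
\end{equation}

In particular $\int_a^b\rho\,dy\le C$ and $\|f_{\rm in}\|\le C$. Lemma \ref{boot} applies on $[a,b]$ and gives $\|g\|\le C\sqrt\delta$. By \eqref{near} at $a$ and $b$,
\[
\|h(y)-f_{\rm in}\|\le\int\min\Big\{1,\frac{C\delta}{|v_1|}\Big\}(1+|v|^2)f_{\rm in}\le C(\eta'+\sqrt\delta).
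\]
So $f(0)$ and $f(b)$ are both within $C(\eta'+\sqrt\delta)$ of $f_{\rm in}$, and
\[
\|f(0)-\M_0(f)(b)\|\le C(\eta'+\sqrt\delta).
\]
Taking moments, we see that the values of $(\rho,U,T)$ at $0$ and $b$ differ by at most $C(\eta'+\sqrt\delta)$. The same then holds for the two local Maxwellians in $L^1_2$. Hence $d(0)\le C(\eta'+\sqrt\delta)$, which is at most $\eta$ for small $\eta'$ and $\delta$.
\end{proof}

Near equilibrium and at small Mach number, $T$ is close to $2P^2/(\pi j^2)$. The next lemma is thus a minimum principle for the temperature. It is essential that the length of the interval is arbitrary.

\begin{lemma}\label{minp}
There is $\eta\in(0,\eta_0)$, depending only on $\nu$, with the following property. If
\[
j(a)=j(b)=j_*,\qquad|J|\le\eta j_*,\qquad j\geq j_*\ \text{ and }\ d\le\eta\ \text{ on }[a,b],
\]
then $j<2j_*$ on $[a,b]$.
\end{lemma}
\begin{proof}
By scaling and reflection we assume $P=j_*=1$ and $J\geq0$. We write $o(1)$ for quantities that tend to zero with $\eta$, uniformly in the solution, the interval and $y\in[a,b]$.

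\medskip\noindent\emph{(a) The fields.} Since $\rho\geq j^2/P\geq1$, we have $\rho U_1^2=J^2/\rho\le\eta^2$. From $1=\rho U_1^2+\rho\Theta_{11}$ we get $\rho T=1+O(\eta)$ and $U_1/\sqrt T=O(\eta)$. Then $j=\rho\sqrt T(\sqrt{2/\pi}+O(\eta))$, so
\begin{equation}\label{Tj}
T=\frac2{\pi j^2}(1+O(\eta))\le1.
\end{equation}
Let $y,y'\in[a,b]$ with $|y'-y|\le\sqrt{T(y)}$. Scaling back \eqref{prop}, centered at $y$, gives
\[
c\rho(y)|V(y')-V(y)|^2\le\int|w-V(y')|^2f(y')\le4.
\]
So $|V(y')-V(y)|\le C\sqrt{T(y)}$. As $T$ has a positive minimum, any two points are joined by finitely many such steps, all but the last of full length. Therefore
\begin{equation}\label{Vlip}
|V(y')-V(y)|\le C(1+|y'-y|)\qquad\text{for all }y,y'\in[a,b].
\end{equation}

\medskip\noindent\emph{(b) Removal of the fast incoming particles.} Let $h$ be the free part on $[a,b]$, and put
\[
R=\eta^{-1/4},\qquad h_R=h1_{|v_1|>R},\qquad F=f-h_R.
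\]
Then $F=f$ for $|v_1|\le R$, $F=g$ for $|v_1|>R$, and
\begin{equation}\label{eqF}
v_1\partial_yF=M-F=(M-f)+h_R.
\end{equation}
By (a), $M\le CT^{-5/2}e^{-|v-\bar V|^2/(3T)}$. With $T\le1$ and \eqref{Vlip}, this gives for $|v_1|\geq1$
\[
\int|v-\bar V(y)|^2M(y',v)\,dw\le C(v_1^2+|y-y'|^2)e^{-v_1^2/4}.
\]
Inserting this in \eqref{split} and integrating in $y'$, we find
\[
\int_{|v_1|>R}v_1^2|v-\bar V|^2F\le C\int_R^\infty t^4e^{-t^2/4}dt=o(1).
\]
Let $M_*$ be the Maxwellian with fields $(\rho,\bar V,T)$. Its corresponding tail is also $o(1)$, since $\rho T\le2$ and $T\le1$. By (a) and $d\le\eta$, we have $\int|v-\bar V|^2|f-M_*|\le C\eta$. As $R^2\eta=o(1)$, we conclude that
\begin{equation}\label{close}
\int(1+v_1^2)|v-\bar V|^2|F-M_*|=o(1),\qquad\int(1+|v-\bar V|^2)h_R=o(1).
\end{equation}

\medskip\noindent\emph{(c) Moment equations.} Define
\begin{gather*}
P_F=\int v_1^2F,\qquad u=\frac1{P_F}\int v_1^2wF,\qquad W=\int v_1^2|v-\bar u|^2F,\qquad q=\int v_1|v-\bar u|^2F,\\
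S=\int v_1(w-V)f,\qquad s=\int v_1(w-u)f=S+J(V-u),\\
\omega=\int|v-\bar u|^2h_R,\qquad p=\int v_1(w-u)h_R.
\end{gather*}
Note that $|p|\le\omega/2$ and $S=\rho(\Theta_{12},\Theta_{13})=O(\eta)$. By \eqref{close},
\begin{equation}\label{approx}
P_F=1+o(1),\quad u=V+o(1),\quad W=5T+o(1),\quad s=o(1),\quad\omega=o(1).
\end{equation}
The tangential momentum flux $\int v_1wf$ is constant, and $\int v_1(w-u)F=0$. So \eqref{eqF} and the formula for the third moments of a Gaussian give the exact identities
\begin{align*}
s'&=-Ju',\qquad P_Fu'=-(1-\nu)S+p,\qquad q'=\omega-2u'\cdot(s-p),\\
W'&=\int v_1|v-\bar u|^2M-q=J\big(|U-\bar u|^2+3T+2\T_{11}\big)+2\nu S\cdot(V-u)-q.
\end{align*}
In particular $u'=o(1)$. Put $\mu=(1-\nu)/P_F\in[(1-\nu)/2,2]$. There is a positive constant $\varepsilon=o(1)$ such that $|s|\le\varepsilon$ and
\begin{gather}
|u'+\mu s|\le\varepsilon J+\omega,\qquad q'\geq(1-\varepsilon)\omega-2u'\cdot s,\label{ode1}\\
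|W'-JW+q|\le\varepsilon(J+|s|).\label{ode2}
\end{gather}

\medskip\noindent\emph{(d) A monotone energy flux.} Put $\tilde q=q+(\varepsilon J^2-|s|^2)_+/J$ if $J>0$, and $\tilde q=q$ if $J=0$. Then $|\tilde q-q|\le\varepsilon J$. Where $|s|<\sqrt\varepsilon J$, we have $\tilde q'=q'+2u'\cdot s\geq0$. At almost every other point, \eqref{ode1} gives
\[
\tilde q'=q'\geq(1-3\varepsilon)\omega+(1-\nu-2\sqrt\varepsilon)|s|^2\geq c(\omega+|s|^2).
\]
So $\tilde q$ is nondecreasing. Let $\zeta=(|s|-J)_+$. Where $\zeta>0$ we have $|\zeta'|\le J|u'|\le3|s|^2+\omega$. Hence there is $B=B(\nu)$ such that
\[
\zeta^2+|\zeta'|\le B\tilde q'\quad\text{a.e. on }[a,b].
\]

Let $Z=\{\zeta>4B|\tilde q|\}$. Take $y_1<y_2$ in $Z$ and put $\zeta_*=\max\{\zeta(y_1),\zeta(y_2)\}>0$. Then
\[
\int_{y_1}^{y_2}(\zeta^2+|\zeta'|)dy\le B\big(|\tilde q(y_1)|+|\tilde q(y_2)|\big)\le\frac{\zeta_*}2.
\]
Thus $\zeta\geq\zeta_*/2$ on $[y_1,y_2]$, and $\int_{y_1}^{y_2}\zeta\,dy\le(2/\zeta_*)\int_{y_1}^{y_2}\zeta^2dy\le1$. Since $y_1,y_2\in Z$ were arbitrary,
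\begin{equation}\label{Z}
\int_Z\zeta\,dy\le1.
\end{equation}

\medskip\noindent\emph{(e) Conclusion.} By \eqref{ode2} we can write $W'-JW+\tilde q=\beta_1+\beta_2$, where
\[
|\beta_1|\le3\varepsilon J+4B\varepsilon|\tilde q|,\qquad|\beta_2|\le\varepsilon\zeta1_Z.
\]
Put $\widetilde W(y)=W(y)-\int_a^y\beta_2\,dy'$. By \eqref{Z}, $|\widetilde W-W|\le\varepsilon$. For small $\eta$ it follows that
\begin{equation}\label{final}
|\widetilde W'-J\widetilde W+\tilde q|\le\tfrac15(J+|\tilde q|)\quad\text{a.e.}
\end{equation}
By \eqref{Tj} and \eqref{approx}, $\widetilde W=10/(\pi j^2)+o(1)$.

Suppose that $j(y_*)\geq2$ for some $y_*\in[a,b]$. For small $\eta$ we then have $\widetilde W(a)>3$, $\widetilde W(b)>3$ and $\widetilde W(y_*)<1$. Since $\widetilde W$ is absolutely continuous, there are points $y_1<y_*<y_2$ at which \eqref{final} holds and
\[
\widetilde W(y_1)>3,\quad\widetilde W'(y_1)<0,\qquad\widetilde W(y_2)<1,\quad\widetilde W'(y_2)>0.
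\]
At $y_1$ we obtain $\tilde q+\frac15|\tilde q|>\frac{14}5J$, so $\tilde q(y_1)>\frac73J$. At $y_2$ we obtain $\tilde q-\frac15|\tilde q|<\frac65J$, so $\tilde q(y_2)<\frac32J$. As $J\geq0$, this contradicts the monotonicity of $\tilde q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jbound}]
Take $\eta$ from Lemma \ref{minp}, and then $\eta'$, $\delta$ from Lemma \ref{improve}. By Lemma \ref{cons} and Proposition \ref{bad}, we can choose $j_*=CA$ so that
\[
j(0)+j(\ell)+\int_{\{d>\eta'\}}\rho\,dy\le\min\{\delta,\eta\}\,j_*.
\]
Suppose $j(y_*)\geq2j_*$, and let $(a,b)$ be the component of $\{j>j_*\}$ containing $y_*$. Since $j(0),j(\ell)<j_*$, we have $j(a)=j(b)=j_*$.

If $d>\eta_0$ on all of $[a,b]$, then $|j'|\le2\rho$ gives $j_*\le j(y_*)-j(a)\le2\eta j_*$, which is false. So $d\le\eta_0$ somewhere in $[a,b]$. By Lemma \ref{improve}, the continuous function $d$ takes no value in $(\eta,\eta_0]$ on $[a,b]$. Hence $d\le\eta$ on $[a,b]$. Since $|J|\le j(0)\le\eta j_*$, this contradicts Lemma \ref{minp}. Thus $j<2j_*$ everywhere.

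Where $d\le\eta_0$ we have, with $t=U_1/\sqrt T$,
\[
j\geq\rho\sqrt T\Big(\int\min\{1,|z_1+t|\}\gamma\,dz-\eta_0\Big)\geq\frac12\rho\sqrt T.
\]
Also $j\geq\rho|U_1|$. So $\rho P\le\rho^2(U_1^2+3T)\le13j^2$ at such points, and $\rho\le CA^2$ there by Lemma \ref{cons}. The set $\{d>\eta_0\}$ is covered by Proposition \ref{bad}.
\end{proof}

\section{$\Psi_\sigma$ has a fixed point, which is unique for small $\sigma$}
We first combine the preceding estimates into a bound on all solutions.

\begin{proposition}\label{apriori}
For every $\tau_0>0$ there is $N$ such that $\m[f]$ takes values in $\K_N$ for every mild solution with $\tau\geq\tau_0$.
\end{proposition}
\begin{proof}
If $\ell\geq1$, then \eqref{eqy}, Jensen's inequality and Proposition \ref{jbound} give
\[
\frac1{\tau_0}\geq\int_0^\ell\rho^{-\alpha}dy\geq\ell\Big(\frac1\ell\int_0^\ell\rho\,dy\Big)^{-\alpha}\geq\frac{c\,\ell}{\ln^{2\alpha}(3+\ell)}.
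\]
Hence $\ell\le\ell_0$ for some $\ell_0$ depending only on $\tau_0$, $\nu$, $\alpha$ and $f_{LR}$. By \eqref{lower},
\[
\m[f]\geq\m\big[e^{-\ell_0/|v_1|}f_{LR}\big]>0.
\]
This is the required lower bound, and it implies the last hypothesis of Lemma \ref{boot} on $[0,\ell]$. The other hypotheses follow from Lemma \ref{flux} and Proposition \ref{jbound}. Lemma \ref{boot} then gives the upper bound.
\end{proof}

Fix $\tau_0$, and enlarge $N$ so that $\m[f_{LR}]\in\K_N$. In the Banach space of continuous symmetric matrix functions on $[0,1]$, consider the bounded open set
\[
\Omega=\{\m:\ (2N)^{-1}Id<\m(x)<2N\,Id\ \text{ for all }x\}.
\]
With $c_{2N}$ from Lemma \ref{gauss}, put
\[
\Gamma=f_{LR}+e^{-c_{2N}|v|^2},\qquad\chi(t)=\int\min\Big\{1,\frac t{|v_1|}\Big\}(1+|v|^2)\Gamma.
\]
By dominated convergence, $\chi(t)\to0$ as $t\to0$. The next lemma replaces the contraction estimate of \cite{BY}, and needs no integrability of $f_{LR}/|v_1|$.

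\begin{lemma}\label{lip}
For $\m,\tilde\m\in\overline\Omega$ and $\sigma,\tilde\sigma\in[0,1/\tau_0]$, with $C$ depending also on $\tau_0$,
\begin{align}
\|\Phi_\sigma(\m)(x)-\Phi_\sigma(\tilde\m)(x)\|&\le C\chi(\sigma)\sup|\m-\tilde\m|,\label{lip1}\\
\|\Phi_\sigma(\m)(x)-\Phi_{\tilde\sigma}(\m)(\tilde x)\|&\le C\chi\big(|\sigma-\tilde\sigma|+|x-\tilde x|\big).\label{lip2}
\end{align}
\end{lemma}
\begin{proof}
By symmetry we take $v_1>0$. Let $k=\sigma\rho^\alpha/v_1$. The function $\Phi=\Phi_\sigma(\m)$ solves $\partial_x\Phi=k(M-\Phi)$ with $\Phi(0)=f_L$. Hence $0\le\Phi\le C\Gamma$ and $|\partial_x\Phi|\le C\Gamma/v_1$. Marking with a tilde the quantities built from $(\tilde\sigma,\tilde\m)$, we have
\[
(\partial_x+k)(\Phi-\tilde\Phi)=k(M-\tilde M)+(k-\tilde k)(\tilde M-\tilde\Phi).
\]
By Lemma \ref{gauss}, the right side is at most $C\Gamma(\sigma|\m-\tilde\m|+|\sigma-\tilde\sigma|)/v_1$ in absolute value. Since $k\geq c\sigma/v_1$, integration gives
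\[
|\Phi-\tilde\Phi|\le C\Gamma\Big(\min\Big\{1,\frac\sigma{v_1}\Big\}\sup|\m-\tilde\m|+\frac{|\sigma-\tilde\sigma|}{v_1}\Big).
\]
This proves \eqref{lip1}. Together with the bounds on $\Phi$ and $\partial_x\Phi$, it also proves \eqref{lip2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) By Lemma \ref{lip} and the Arzel\`a--Ascoli theorem, $(\sigma,\m)\mapsto\Psi_\sigma(\m)$ is continuous on $[0,1/\tau_0]\times\overline\Omega$ and has relatively compact range. The map $\Psi_0$ is constant, with value $\m[f_{LR}]\in\Omega$. If $\sigma>0$ and $\Psi_\sigma(\m)=\m$, then $\Phi_\sigma(\m)$ is a mild solution with $\tau=1/\sigma$. So $\m\notin\partial\Omega$ by Proposition \ref{apriori}. The Leray--Schauder degree is invariant under compact homotopies without fixed points on the boundary \cite{De}, whence
\[
\deg(I-\Psi_{1/\tau_0},\Omega,0)=\deg(I-\Psi_0,\Omega,0)=1.
\]
Thus there is a mild solution for $\tau=\tau_0$, and $\tau_0$ was arbitrary. The bounds follow from Proposition \ref{apriori} and \eqref{diag}.

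\medskip\noindent(2) Take $\tau_0=1$. By Proposition \ref{apriori}, the moment matrix of any mild solution with $\tau\geq1$ is a fixed point of $\Psi_{1/\tau}$ in $\Omega$. It determines the solution through \eqref{mild}. By \eqref{lip1}, $\Psi_{1/\tau}$ has Lipschitz constant at most $C\chi(1/\tau)$ on $\Omega$, which is less than one for large $\tau$.

\medskip\noindent(3) Now $A\le C$. By Proposition \ref{jbound}, $j\le C$ and $\int_I\rho\,dy\le C(|I|+1)$. Thus
\[
\int_0^1\rho^{1+\alpha}dx=\tau\int_0^\ell\rho\,dy\le C\tau(\ell+1)=C\int_0^1\rho^\alpha dx+C\tau.
\]
For $\tau\le1$ we conclude by Young's inequality, and for $\tau\geq1$ by part (1).

Finally let $\nu>-1/2$. By Lemma \ref{cons} there is $r\in(0,1]$, depending only on $f_{LR}$, with $4r|J|\le P$. Let $\varphi=\int M\,dw$, a Gaussian in $v_1$ with mass $\rho$, mean $U_1$ and variance $\T_{11}$. If $\rho U_1^2\le P/2$, then $\rho\T_{11}\geq(1+2\nu)P/6$ by \eqref{diag}, so $\varphi\le C\rho^{3/2}$. Otherwise $|J||U_1|>P/2$, so $|U_1|>2r$ and $\varphi\le C\rho/r$ for $|v_1|\le r$.

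Put $N_1=3+\sup\rho$. The velocities $|v_1|>r$ contribute at most $j/r$ to $\rho$. For the others we use \eqref{split}, \eqref{ker} and $e^{-z/|v_1|}\le e^{-z/2}e^{-z/(2|v_1|)}$. This gives
\[
\rho(y)\le C+C\sqrt{N_1}\int_0^\ell\rho(y')e^{-|y-y'|/2}\Big(\ln N_1+\ln_+\frac1{N_1|y-y'|}\Big)dy'\le C\sqrt{N_1}\ln N_1.
\]
Hence $N_1\le C$.
\end{proof}

\end{document}
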